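\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_{p^2}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemme}{Lemma}

\title{Equations and intersections of the components\\ of the supersingular locus.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

In this article we give equations for the irreducible components of the
supersingular locus of the Siegel modular variety, in every genus and every
characteristic, and we determine when two of them meet.

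Here is the problem.

Let $p$ be a prime, $k=\overline{\mathbb{F}}_p$, $W=W(k)$, $L=W[1/p]$, and let
$\sigma$ be the Frobenius. Fix $g\geq 2$. Let $D$ be the isocrystal of a
principally polarized supersingular abelian variety of dimension $g$. It has
dimension $2g$ over $L$ and carries $F$, $V=pF^{-1}$ and a symplectic form with
$\la Fx,y\ra=\la x,Vy\ra^{\sigma}$. A Dieudonn\'e lattice is a $W$-lattice of $D$
stable under $F$ and $V$. The self-dual ones are the points of a variety $X$. It
is a connected component of the basic affine Deligne--Lusztig variety of the
group of symplectic similitudes, and it uniformizes the supersingular locus
(\cite{RZ}).

Affine Deligne--Lusztig varieties were introduced in order to describe the
reduction of Shimura varieties (\cite{R}). The first question is whether they
have points. Wintenberger proved the criterion conjectured by Kottwitz and
Rapoport for unramified groups (\cite{W}), and He proved it in general
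(\cite{He}). At hyperspecial level one now also knows the dimension, the
connected components, and the orbits of irreducible components (see \cite{Z},
\cite{CKV}, \cite{XZ}, \cite{ZZ}, \cite{N}). These works construct an irreducible
component as the closure of an explicit open set. They do not say which crystals
lie in the closure, and so they do not say how the components fit together.

This is understood in special families, notably the fully Hodge--Newton
decomposable ones (\cite{GHN}); see also \cite{FHI} for $\mathrm{GU}(2,n-2)$. The
variety $X$ is fully Hodge--Newton decomposable only for $g=2$, when it is a tree
of projective lines (\cite{MB}, \cite{KO}). For general $g$, Li and Oort attach a
component $C_N$ to each lattice $N$ with $FN=VN$ and $N^{\vee}=F^{g-1}N$. They
parametrize a dense part of $C_N$ by rigid flag type quotients, and describe it
completely for $g=3$ (\cite{LO}). Already for $g=4$ the space of all flag type
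quotients has extra components, which they call garbage components. The case
$g=4$ is studied in \cite{GH} and \cite{ST}. To our knowledge, no description of
the points of $C_N$ was available for general $g$.

We prove that a lattice $M\in X$ lies on $C_N$ if and only if
$$\mathrm{length}\ (M+F^jN)/F^jN\ \leq\ j(j+1)/2
\qquad \mbox{for } 0\leq j<\lfloor g/2\rfloor$$
(th.~\ref{equations}). In other terms, let $E$ be a supersingular elliptic curve
and $\eta$ a polarization of $E^g$ with kernel $E^g[F^{g-1}]$. The component
defined by $\eta$ consists of the principally polarized quotients $E^g/H$ of
$(E^g,\eta)$ for which each $H[F^j]$, $j<g$, has order at least
$p^{(g-1)+\cdots+(g-j)}$. As with Mazur's inequality, the condition compares two
polygons, it is easily seen to be necessary, and the converse is an existence
theorem for crystals. Here the crystals to be found are deformations of $M$ with
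$a$-number one inside $N$.

It follows that the garbage components map into $C_N$ (cor.~\ref{flags}). It also
follows that $C_N$ and $C_{N'}$ meet if and only if the relative position of $N$
and $N'$ is dominated by $(g-1,g-3,\ldots)$, and that they then share a
superspecial point (th.~\ref{incidence}). For intersections of many components,
no list of standard varieties can exist: up to perfection, every projective
variety over $\Fq$ is an intersection of irreducible components of $X$ for some
$g$ (th.~\ref{universal}).

We now outline the proofs.

As in \cite{W}, we measure crystals against parahoric subgroups that are stable
under Frobenius. The position of $M$ relative to $N$ is a coweight $\xi$, and the
inequalities say that $\xi$ is dominated by the position $\rho$ of a general point
of $C_N$. The lattices in a given position form a variety $X_\xi$. By moving the
reference point in the building we obtain inclusions between the closures of
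these varieties (prop.~\ref{strata}). When $\xi$ has no gaps, $X_\xi$ is
irreducible, so its closure has many symmetries (prop.~\ref{nogap}). These two
facts reduce the theorem to a statement about $\lfloor g/2\rfloor-1$ kinds of
divisors of $X$.

The divisors need another idea. The vectors $u\in N$ that generate an isotropic
Dieudonn\'e module turn out to form an irreducible complete intersection.
Hartshorne's connectedness theorem then shows that the points of $C_N$ containing
a given $u$ form a connected set (prop.~\ref{connected}). For suitable $u$ this
set is a union of projective lines, and it cannot be connected without containing
a line of each of the divisors in question (prop.~\ref{divisors}).

We treat only the supersingular isocrystal with a principal polarization. Our
results concern perfect schemes, so they say nothing about multiplicities.

We fix the following notation. Put $n=\lfloor g/2\rfloor$, $d=\lfloor
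g^2/4\rfloor$ and $c=g(g-1)/2$. We write $\ell$ for the length of a $W$-module,
$\E=W[F,V]$ for the Dieudonn\'e ring, and $\tau=V^{-1}F$. Varieties are taken up
to perfection and identified with their $k$-points. Thus $X$ is closed in the Witt
vector affine Grassmannian of $\Sp(D)$, and its bounded closed subsets are
projective (\cite{Z}, \cite{BS}). For $h\in\Sp(D)$ put $\phi(h)=FhF^{-1}$. The
group $J$ of fixed points of $\phi$ acts on $X$.

\section{Position of a lattice relative to a point of the building.}

\subsection{Reminders (\S\S 4, 6, 7 of \cite{LO}; see also \cite{V}).}\label{LO}

A Dieudonn\'e lattice $N$ is superspecial if $FN=VN$. Let $\N$ be the set of
superspecial lattices with $N^\vee=F^{g-1}N$. For $N\in\N$, let $C_N^\circ$ be the
set of $M\in X$ that are contained in $N$ and generated over $\E$ by one vector.
Let $C_N$ be its closure. We use the following known facts:

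- $J$ acts transitively on $\N$;

- $C_N^\circ$ is irreducible of dimension $d$ and open in $C_N$, and the $C_N$ are
the irreducible components of $X$;

- if $M\in C_N^\circ$, then $N$ is the smallest superspecial lattice containing
$M$.

They have this consequence:

$(*)$ \emph{if $Z\subset X$ is locally closed and irreducible of dimension $d$, and
all its points are lattices contained in $N$, then its closure is $C_N$.}

Indeed the closure is some $C_{N'}$, and $Z$ meets $C_{N'}^\circ$. So $N'\subset
N$, and duality gives $N'=N$.

\subsection{The apartment.}

Let $I$ be $\{\pm1,\ldots,\pm n\}$, with $0$ added if $g$ is odd. Choose a unit
$\theta\in W(\Fq)$ with $\theta^\sigma=-\theta$. Then $D$ has a basis $e_i,f_i$
($i\in I$) with
$$Fe_i=f_i,\qquad Ff_i=pe_i,\qquad \la e_i,f_{-i}\ra=\theta,$$
all other pairs of basis vectors being orthogonal. Put $D_i=Le_i+Lf_i$. Let
$M_0\in X$ be the superspecial lattice spanned by this basis.

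For $\xi\in\R^n$ we set $\xi_{-i}=-\xi_i$ and $\xi_0=0$. Give $p^re_i$ the degree
$2r-\xi_i$ and $p^rf_i$ the degree $2r+1-\xi_i$. For $s\in\R$, let $D^\xi_s$ be
the lattice spanned by those of these vectors that have degree $\geq s$. Then
$$FD^\xi_s=VD^\xi_s=D^\xi_{s+1},\qquad (D^\xi_s)^\vee=D^\xi_{>-1-s}.$$
The stabilizer $P_\xi$ of this filtration in $\Sp(D)$ is a parahoric subgroup
stable under $\phi$. Put $J_\xi=J\cap P_\xi$.

These filtrations form an apartment of the building of $J$ (see \cite{T} for
buildings). Its stabilizer in $J$ acts on it through $\Z^n\rtimes W_0$, where
$W_0$ is the group of signed permutations. Explicitly, $W_0$ acts by permuting the
indices $i\in I$. The translations come from the maps equal to $\Pi$ on $D_i$, to
$-\Pi^{-1}$ on $D_{-i}$ and to the identity elsewhere, where $\Pi$ is the linear
map that agrees with $F$ on the basis.

Put
$$\rho=\Big(\frac{g-1}{2},\frac{g-3}{2},\ldots\Big)\in\R^n,\qquad
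\Lambda=\rho+\Z^n .$$
So $\rho_n=1/2$ if $g$ is even and $\rho_n=1$ if $g$ is odd. For $v\in\Lambda$ the
lattice $N(v)=D^v_{-\rho_1}$ belongs to $\N$. For $\delta\in\Z^n$ we have
\begin{equation}\label{translate}
N(v+\delta)=\bigoplus_{i\in I}F^{\delta_i}(N(v)\cap D_i).
\end{equation}

We call $\xi$ dominant if $\xi_1\geq\cdots\geq\xi_n\geq0$. Let $\|\xi\|_r$ be the
sum of the $r$ largest of $|\xi_1|,\ldots,|\xi_n|$. This is a $W_0$-invariant
norm. We write $\xi\preceq\xi'$ if $\|\xi\|_r\leq\|\xi'\|_r$ for $1\leq r\leq n$.
For $0\leq i\leq n$, let $\omega_i=(1,\ldots,1,0,\ldots,0)$, with $i$ ones.

\subsection{Types.}\label{types}

Let $N\in\N$ and $\gr_m=F^mN/F^{m+1}N$. The operators $F$ and $V$ induce bijections
$\gr_m\to\gr_{m+1}$. The form induces perfect pairings
$\gr_m\times\gr_{g-2-m}\to p^{-1}W/W$. For a lattice $M$, let $\gr_mM$ be the image
of $M\cap F^mN$ in $\gr_m$. Then $\gr_m(M^\vee)=(\gr_{g-2-m}M)^\perp$.

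If $M\in X$, the numbers $\dim\gr_mM$ therefore increase weakly from $0$ to $g$,
and $\dim\gr_mM+\dim\gr_{g-2-m}M=g$. So there is a unique dominant $\xi\in\Lambda$
such that, for all $m$,
$$\dim\gr_mM=\#\{i\in I\ ;\ \xi_i\geq\rho_1-m\}.$$
We call it the \emph{type} of $M$ relative to $N$, and we write $X_\xi(N)$ for the
set of lattices in $X$ of this type. Summing over $m<j$ gives
\begin{equation}\label{length}
\ell\big((M+F^jN)/F^jN\big)=\sum_{i\in I}\max(0,\ \xi_i-\rho_1+j).
\end{equation}
The type of $M_0$ relative to $N(v)$ is the dominant element of $W_0v$.

\subsection{The varieties $X_\xi$.}

Now let $\xi\in\R^n$ be arbitrary, and put $\gr^\xi_sM=(M\cap D_s^\xi)/(M\cap
D^\xi_{>s})$. Let $X_\xi$ be the set of $M\in X$ such that
$\dim\gr^\xi_sM=\dim\gr^\xi_sM_0$ for all $s$. It is locally closed and stable
under $J_\xi$. If $\xi\in\Lambda$ is dominant, then $X_\xi=X_\xi(N(\xi))$.

Let $Z_\xi$ be the closure in $X$ of the connected component of $X_\xi$ that
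contains $M_0$. Let $R(\xi)$ be the set of unordered pairs $\{i,j\}$ of elements
of $I$, possibly equal, such that $\xi_i+\xi_j\geq1$.

\begin{prop}\label{strata}
a) The connected components of $X_\xi$ are irreducible of dimension $\#R(\xi)$, and
$J_\xi$ permutes them transitively.

b) If $R(\xi)\subset R(\xi')$, then $Z_\xi\subset Z_{\xi'}$.

c) $X_\rho$ is irreducible and $Z_\rho=C_{N(\rho)}$.
\end{prop}

\emph{Proof.} We first show that, for $M\in X_\xi$, the pair $(M,FM)$ is conjugate
to $(M_0,FM_0)$ under $P_\xi$. This pair defines a facet of the building of
$\Sp(D)$, which lies in a common apartment with the point $\xi$. So $M$ has a basis
$e'_i,f'_i$ which splits the filtration $D^\xi$, has the same Gram matrix as
$e_i,f_i$, and is such that the $pe'_i,f'_i$ span $FM$. The number of $e'_i$ of
degree $s$ is
$$\dim\gr^\xi_sM-\dim\gr_s^\xi FM=\dim\gr^\xi_sM-\dim\gr^\xi_{s-1}M,$$
which is the same as for $M_0$. After renumbering, $e'_i$ and $e_i$ have the same
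degree. By self-duality of the filtration, the degrees of $e'_i$ and $f'_{-i}$ add
up to $1$, so $f'_i$ and $f_i$ also have the same degree. The map $e_i\mapsto
e'_i$, $f_i\mapsto f'_i$ is the required element of $P_\xi$.

Let $B$ be the stabilizer of $M_0$ in $P_\xi$. That of $FM_0$ is $\phi(B)$. Put
$\mathcal{L}(h)=h^{-1}\phi(h)$ for $h\in P_\xi$. Since $FhM_0=\phi(h)FM_0$, the map
$h\mapsto hM_0$ identifies $X_\xi$ with
$$\mathcal{L}^{-1}(B\,\phi(B))/B.$$
The groups $P_\xi$ and $B$ are connected, because $\Sp$ is simply connected (3.5.2
of \cite{T}). Divide them by a deep $\phi$-stable normal congruence subgroup of
$P_\xi$, so that they become finite dimensional. By Lang's theorem, $\mathcal{L}$ is
then a finite \'etale Galois covering whose group is a quotient of $J_\xi$. The set
$B\,\phi(B)$ is homogeneous under a connected group, hence irreducible and normal.
So the connected components of its inverse image are irreducible, stable under $B$,
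and permuted transitively by $J_\xi$.

As $B$ and $\phi(B)$ have the same dimension, the components of $X_\xi$ have the
dimension of $B/(B\cap\phi(B))$. This is the $B$-orbit of the Lagrangian subspace
$FM_0/pM_0$ of $M_0/pM_0$. The image of $B$ in $\Sp(M_0/pM_0)$ is the parabolic
subgroup that respects the filtration by degree. Its root subgroups that move this
Lagrangian are those given by
$$f_i\mapsto f_i+te_{-j},\qquad f_j\mapsto f_j+te_{-i},$$
with $\deg e_{-j}\geq\deg f_i$, that is, with $\{i,j\}\in R(\xi)$. This proves a).

For b), make the same construction in $P'=P_\xi\cap P_{\xi'}$, with $B'=B\cap P'$.
It gives a subvariety of $X_\xi\cap X_{\xi'}$ which contains $M_0$ and has pure
dimension $\dim B'/(B'\cap\phi(B'))$. This dimension is at least $\#R(\xi)$, since
$B'$ contains the root subgroups above. An irreducible component of this subvariety
through $M_0$ is therefore dense in $Z_\xi$ and contained in $Z_{\xi'}$.

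Finally, $\#R(\rho)$ is the number of pairs of integers $0\leq a\leq b$ with
$a+b\leq g-2$, which is $d$. The points of $X_\rho$ are contained in $N(\rho)$, so
c) follows from a) and $(*)$.

\subsection{Points without gaps.}

We say that $\xi\in\R^n$ has \emph{no gaps} if $\xi_l-\xi_{l+1}\in\{0,1\}$ for
$1\leq l<n$, and $\xi_n\in\frac12\Z$ satisfies $0\leq\xi_n\leq\rho_n$. The maps
$x\mapsto\xi+w(x-\xi)$, for $w\in W_0$, then belong to $\Z^n\rtimes W_0$. So they
are induced by elements of $J_\xi$.

\begin{prop}\label{nogap}
If $\xi$ has no gaps, then $X_\xi$ is irreducible.
\end{prop}

\emph{Proof.} The parahoric subgroup $J_\xi$ is generated by the fixer of the
apartment and by its intersections with the root subgroups of $J$. Of the two
intersections attached to opposite roots, at least one fixes the origin, and they
are conjugate under a reflection fixing $\xi$. Hence $J_\xi$ is generated by
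$J_\xi\cap J_0$, which fixes $M_0$, and by lifts $s$ of the simple reflections
centred at $\xi$. By proposition~\ref{strata}, it is enough to join $M_0$ to each
$sM_0$ inside $X_\xi$.

If $s$ fixes the origin, then $sM_0=M_0$. There are two other cases.

- The root is $x_l-x_{l+1}$ and $\xi_l-\xi_{l+1}=1$. Put $D'=D_l\oplus D_{l+1}$. The
lattices strictly between $D'\cap D^\xi_{1-\xi_l}$ and $D'\cap D^\xi_{-\xi_l}$ are
stable under $F$ and $V$. They form a projective line containing $M_0\cap D'$. Add
to each of them its dual in $D_{-l}\oplus D_{-l-1}$ and the remaining summands of
$M_0$. This gives a line in $X_\xi$ which contains $M_0$ and is stable under $s$.

- The root is proportional to $x_n$ and $\xi_n\neq0$. Put $D'=D_n\oplus D_{-n}$ if
$\xi_n=1/2$, and $D'=D_n\oplus D_0\oplus D_{-n}$ if $\xi_n=1$. The variety $X_\rho$
attached to $D'$, in genus $2$ or $3$, is irreducible by proposition~\ref{strata}.
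Adding the remaining summands of $M_0$ embeds it in $X_\xi$. Its image contains
$M_0$ and is stable under $s$.

This proves the proposition.

\subsection{Remark.} Proposition~\ref{strata} a) and proposition~\ref{nogap} are
parahoric forms of results of Nie on intersections with Iwahori orbits (\cite{N};
see also \S 3.1 of \cite{S}). The use of Lang's map is standard there. The study
of lattices by their positions relative to all points of the building of $J$ goes
back to Chen and Viehmann (\cite{CV}).

\section{Lattices containing a given vector: connectedness.}\label{secconn}

\subsection{Lines.}

Let $M^-\subset M^+=(M^-)^\vee$ be Dieudonn\'e lattices such that $M^+/M^-$ has
length $2$ and is killed by $F$ and $V$. The lattices strictly between $M^-$ and
$M^+$ all belong to $X$. We call this projective line a \emph{line} of $X$. These
are the families of Moret-Bailly (\cite{MB}).

As $F$ and $V$ are topologically nilpotent, a simple subquotient of a Dieudonn\'e
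lattice has length $1$ and is killed by $F$ and $V$.

\begin{lemme}\label{line}
If $M\neq M'$ are in $X$, there is a line through $M$ all of whose points contain
$M\cap M'$.
\end{lemme}

\emph{Proof.} Choose a Dieudonn\'e lattice $M^-$ of colength $1$ in $M$ containing
$M\cap M'$. Its dual $M^+$ lies between $M$ and $M+M'$. The lattice
$M''=M^-+(M'\cap M^+)$ satisfies $M+M''=M^+$ and $M\cap M''=M^-$. So $M^+/M^-$ is
the direct sum of two simple modules, which proves the lemma.

\subsection{Isotropic vectors.}\label{isotropic}

We call $u\in D$ \emph{isotropic} if $\la u,F^mu\ra\in W$ for all $m\geq1$. Since
$F$ and $V$ are adjoint, this means that the form takes values in $W$ on $\E u$.
Put $T(u)=\{M\in X\ ;\ u\in M\}$.

\begin{prop}\label{connected}
Let $N\in\N$ and let $u\in N$ be isotropic. Then $T(u)\cap C_N$ is non-empty and
connected.
\end{prop}

\emph{Proof.} Witt coordinates make $N/N^\vee$ an affine space of dimension $2c$.
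Let $\U$ be the set of classes of isotropic vectors. We have $\la N,F^mN\ra\subset
p^{-a}W$ with $a=\lceil(g-1-m)/2\rceil$. So $\U$ is defined by
$$\sum_{m=1}^{g-2}\Big\lceil\frac{g-1-m}{2}\Big\rceil
=\Big\lfloor\frac{(g-1)^2}{4}\Big\rfloor=c-d$$
equations, and all its irreducible components have dimension at least $c+d$.

Let $\Y^+$ be the variety of pairs $(M,x)$ with $M\in X$, $M\subset N$ and $x\in
M/N^\vee$. Its fibres over $X$ have dimension $c$. Let $\Y$ be its part over $C_N$.
For large $r$, the $M/p^rM$ form a locally trivial bundle of affine spaces over
$C_N$, which maps onto $\Y$. So $\Y$ is irreducible of dimension $c+d$. By $(*)$,
$\Y^+\setminus\Y$ has smaller dimension. Therefore:

$(**)$ \emph{a closed subset of $\Y^+$ that does not contain $\Y$ has dimension at
most $c+d-1$.}

The projection $f:\Y^+\to\U$ is proper. It is also surjective. Indeed, let $x\in N$
be isotropic, and let $M$ be maximal among the Dieudonn\'e lattices that contain
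$\E x+N^\vee$ and satisfy $M\subset M^\vee$. A simple submodule of $M^\vee/M$ would
be isotropic, since the form is alternating. So $M=M^\vee$, and $M\subset N$ by
duality.

Comparing dimensions, we get $\U=f(\Y)$. Thus $\U$ is irreducible of dimension
$c+d$. Suitable $p$-th powers of its equations are polynomials, and they define a
complete intersection with support $\U$. From here on we use this model of $\U$,
and a model of $\Y$ proper over it.

Let $\U_1$ be the closed subset of $\U$ over which the fibres of $f$ have positive
dimension. It is not all of $\U$, since $\dim\Y^+=\dim\U$. Applying $(**)$ to
$f^{-1}(\U_1)$, we see that $\U_1$ has codimension at least $2$. By
lemma~\ref{line}, the fibres of $f$ outside $\U_1$ are single points.

The set $T(u)\cap C_N$ is the fibre of $\Y\to\U$ at $u$, so it is non-empty. Suppose
it is disconnected. Let $S$ be the henselization of $\U$ at $u$. By properness,
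$\Y\times_\U S$ is the disjoint union of two non-empty closed sets. Their images in
$S$ are closed, cover $S$, and meet only above $\U_1$. Neither image lies above
$\U_1$, because $\Y\times_\U S$ is flat over the irreducible variety $\Y$. So $S$
becomes disconnected when a closed subset of codimension at least $2$ is removed.
For a complete intersection, this contradicts Hartshorne's connectedness theorem
(\cite{Hart}). The proposition follows.

\section{Lattices containing a given vector: the divisors.}

\subsection{} Fix $N\in\N$, and keep the notation $\gr_m$, $\U$, $\Y^+$, $f$ attached
to it. For an integer $t$ with $0\leq t<g/2$, put $E_t=X_{\rho-\omega_t}(N)$. By
\ref{types}, a lattice $M\in X$ lies in $E_t$ if and only if $M\subset N$ and
\begin{equation}\label{Et}
\dim\gr_mM-m=\left\{\begin{array}{ll}
0&\mbox{for } 0\leq m<t,\\
1&\mbox{for } t\leq m\leq g-2-t,\\
2&\mbox{for } g-2-t<m\leq g-2.
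\end{array}\right.
\end{equation}
For $1\leq t\leq n-1$, the set $R(\rho-\omega_t)$ is $R(\rho)$ with the pair
$\{t,-t-1\}$ removed. So $E_t$ is irreducible of dimension $d-1$, by
propositions~\ref{strata} and~\ref{nogap}. (These divisors are among the components
of the locus of $a$-number at least $2$, which Harashita counted in \cite{Har}.)

\begin{prop}\label{divisors}
Let $N'\in\N$ and $0\leq j<i\leq n-1$. If $C_{N'}$ contains $E_j$, then it contains
$E_i$.
\end{prop}

\subsection{Proof of the proposition.} The hypotheses force $g\geq4$. We call a
vector $u\in FN$ \emph{good} if it is isotropic and:

- 1) the $g$ vectors $F^aV^bu$ with $a+b=g-1$ form a basis of $\gr_g$;

- 2) $\la u,F^{g-2}u\ra$ is a unit.

Conditions 1) and 2) are open conditions on the image of $u$ in $\gr_1$.

\begin{lemme}\label{good}
There is a subvariety $\U'\subset\U$ of dimension at least $c+d-2$, consisting of
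classes of good vectors, over which the fibres of $f$ have dimension at most $1$.
\end{lemme}

\emph{Proof.} We first construct a good vector. Let $\E x\in C_N^\circ$. Since $N$
is the smallest superspecial lattice containing $x$, the vectors
$x,\tau x,\ldots,\tau^{g-1}x$ form a basis of $\gr_0$. So the $F^aV^bx$ with
$a+b=g-1$ form a basis of $\gr_{g-1}$. The form, reduced modulo $p$, pairs $\gr_1$
and $\gr_{g-1}$ perfectly, and $\la Vx,F^aV^bx\ra\in pW$ for $b\geq1$. Hence $\la
Vx,F^{g-1}x\ra$ is a unit.

For $\lambda\in k$, the vector $u=Fx+[\lambda]Vx$ is isotropic, and
$$\la u,F^{g-2}u\ra\equiv[\lambda]\la Vx,F^{g-1}x\ra \pmod p.$$
So 2) holds for $\lambda\neq0$. Condition 1) holds for $\lambda=0$, hence for almost
all $\lambda$.

The classes of good vectors thus form a non-empty open subset of
$\U\cap(FN/N^\vee)$. Counting as in \ref{isotropic}, this last set is defined by
$\lfloor(g-3)^2/4\rfloor=c-d-(g-2)$ equations in an affine space of dimension
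$2c-g$. So its components have dimension at least $c+d-2$. Its inverse image under
$f$ does not contain $(\E x,x)$, so it has dimension at most $c+d-1$ by $(**)$. We
may therefore take for $\U'$ a small enough open subset of a component of the good
locus. This proves the lemma.

\begin{lemme}\label{tree}
Let $u$ be good.

a) Every $M\in T(u)$ belongs to $E_t$ for some $t=t(M)$. In particular $M\subset N$.

b) Each line contained in $T(u)$ has a \emph{level} $m\leq n-1$ with the following
properties. We have $t(M)=m$ for all its points but at most one, and $t(M)=m+1$ at
the exceptional point. If $m\neq n-1$, the space $\gr_{n-1}M$ is constant along the
line.

c) There are $M_1,M_2\in T(u)\cap E_j$ with $\gr_{n-1}M_1\neq\gr_{n-1}M_2$.
\end{lemme}

\emph{Proof.} Put $K=\E u$. By 1), for $m\leq g$ the $m$ vectors $F^aV^bu$ with
$a+b=m-1$ are independent in $\gr_m$. Expanding elements of $K$ as series
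$\sum[\lambda_{ab}]F^aV^bu$, we see that they form a basis of $\gr_mK$. So $K$ is a
lattice, contained in $K^\vee$. By duality, the space
$$Q_m=\gr_mK^\vee/\gr_mK$$
has dimension $2$ for $0\leq m\leq g-2$, has dimension $1$ for $m=-1$ and $m=g-1$,
and is zero otherwise.

We claim that $F$ and $V$ map $Q_m$ bijectively onto $Q_{m+1}$ for $0\leq m\leq g-3$.
Let $z\in\gr_mK^\vee$ with $Vz\in\gr_{m+1}K$. Modulo $\gr_mK$, the vector $z$ is then
a multiple of $V^{-1}F^mu$. But $\la V^{g-3-m}u,V^{-1}F^mu\ra$ is a conjugate of
$p^{-1}\la u,F^{g-2}u\ra$, which is not in $W$ by 2). As $z$ is orthogonal to
$\gr_{g-2-m}K$, the multiple is zero. So $V$ is injective on $Q_m$. Exchanging $F$
and $V$ gives the same for $F$, since $\la u,V^{g-2}u\ra$ is also a unit.

Let us prove a). Let $M\in T(u)$, so that $K\subset M\subset K^\vee$ and
$\ell(M/K)=g$. Put $q_m=\dim\gr_mM/\gr_mK$. By the claim, $q_0\leq
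q_1\leq\cdots\leq q_{g-2}$.

Suppose that $M\not\subset N$. Then $\gr_{-1}M$ is the line $(\gr_{g-1}K)^\perp$. By
1), $\gr_{g-1}K$ is not stable under $\tau$, so this line is not either. Its images
under $F$ and $V$ then span $Q_0$. Hence $q_m=2$ for $0\leq m\leq g-2$, which
contradicts $\ell(M/K)=g$. So $M\subset N$. Since $q_m+q_{g-2-m}=2$, the sequence
$q_m$ has the form (\ref{Et}), which proves a).

Let us prove b). Consider the line given by $M^-\subset M^+$. By duality, the
two-dimensional graded space $\gr M^+/\gr M^-$ lies in degrees $m$ and $g-2-m$, for
some $m\leq g-2-m$. This $m$ is the level. In the other degrees, $\gr M$ is constant
along the line. This gives the last assertion.

If $m<g-2-m$, then $\gr_mM=\gr_mM^+$ at all points of the line but one. At that
point $q_m$ is smaller by one, and $q_{g-2-m}$ is larger by one. By (\ref{Et}),
$t(M)$ passes from $m$ to $m+1$.

If $m=g-2-m$, then $m=n-1$ and $t(M)$ is constant along the line. The space $\gr_mM$
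varies while $\gr_{m-1}M$ does not. By the claim this forces $q_{m-1}=0$, so
$t(M)=m$. This proves b).

Let us prove c). Put $Q=(K^\vee\cap N)/(K+N^\vee)$. It carries a perfect alternating
form with values in $L/W$. Its Lagrangian $\E$-submodules are the points of $T(u)$.
By the claim, $F^mQ/F^{m+1}Q=Q_m$ for $0\leq m\leq g-2$, and $F^{g-1}Q=0$.

Let $Q^\circ\subset Q$ and $Q_0^\circ\subset Q_0$ be the kernels of $F-V$. They are
modules over $O=W(\Fq)$. By Lang's theorem, $Q_0^\circ$ is an $\Fq$-form of $Q_0$,
and each $F-V:Q_m\to Q_{m+1}$ ($0\leq m\leq g-3$) is onto. Successive approximation
shows that $Q^\circ\to Q_0^\circ$ is onto.

Let $z\in Q^\circ$ have non-zero image $\bar z$. Then $\E z=Wz+WFz$ has length $g-1$,
with one dimension in each $Q_m$. It is Lagrangian if and only if $h(z,z)=0$, where
$$h(z,z')=\theta\la z,Fz'\ra .$$
The form $h$ is hermitian on $Q^\circ$. Its values lie in $p^{-r}O/O$ with
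$r=\lfloor(g-1)/2\rfloor$, and we identify this module with $O/p^r$. We now choose
$z$ and an auxiliary vector $z'\in Q^\circ$.

- If $g$ is odd, the reduction of $h$ modulo $p$ is given by $\theta\la
z,F^{g-2}z'\ra$. This is a non-degenerate hermitian form on the plane $Q_0^\circ$,
so it has $p+1$ isotropic lines. Take $\bar z$ on any of them, and take $z'$ such
that $h(z',z)$ is a unit. Here $p$ divides $h(z,z)$.

- If $g$ is even, take any $\bar z\neq0$. Choose $y\in Q^\circ$ with $\la
y,F^{g-2}z\ra\neq0$, and put $z'=Fy$. Then $h(z',z)$ is a unit, and $p$ divides
$h(z',z')$.

In both cases choose $\lambda\in O$ such that $\lambda h(z',z)$ has trace $1$. For
$x\in\Z_p$ we have
$$h(z+x\lambda z',\,z+x\lambda z')=a+x+a'x^2,$$
where $a,a'\in\Z_p$, $a$ lifts $h(z,z)$, and $p$ divides $aa'$. By Hensel's lemma,
this polynomial has a root $x\in a\Z_p$. In both cases, adding $x\lambda z'$ to $z$
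does not change $\bar z$.

We thus obtain $z_1,z_2\in Q^\circ$, with independent images in $Q_0$, such that $\E
z_1$ and $\E z_2$ are Lagrangian. The two submodules
$$F^j\E z_1+F^{g-1-j}Q,\qquad F^j\E z_2+F^{g-1-j}Q$$
are isotropic of length $g-1$. They define points of $T(u)\cap E_j$. Their images in
$Q_{n-1}$ are different, since $j\leq n-1\leq g-2-j$. This proves the lemma.

\medskip

We can now prove the proposition. Let $u$ be a good vector whose class lies in $\U'$.
By lemma~\ref{tree} a), $T(u)$ is a fibre of $f$, so it has dimension at most $1$. It
has at least two points, so by lemma~\ref{line} it is a finite union of lines.

The points $M_1$ and $M_2$ lie in $E_j$, hence in $C_{N'}$. In particular $u\in N'$.
By proposition~\ref{connected} applied to $N'$, the closed set $T(u)\cap C_{N'}$ is
connected. So $M_1$ and $M_2$ are joined by a chain of lines contained in $T(u)\cap
C_{N'}$.

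By lemma~\ref{tree} b), the first line of the chain has level at most $j$, and the
levels of two consecutive lines differ by at most $1$. One of the lines has level
$n-1$, since $\gr_{n-1}M_1\neq\gr_{n-1}M_2$. So one of them has level $i$, and
$T(u)\cap E_i\cap C_{N'}$ has dimension $1$.

This holds for every class in $\U'$. So the part of $\Y^+$ above $E_i\cap C_{N'}$ has
dimension at least $c+d-1$, and $E_i\cap C_{N'}$ has dimension at least $d-1$. Since
$E_i$ is irreducible of dimension $d-1$, it is contained in $C_{N'}$.

\section{Conclusions.}

\begin{theo}\label{equations}
Let $p$ be any prime and $g\geq2$. For $N\in\N$ and $M\in X$, the following are
equivalent:

i) $M$ lies on the irreducible component $C_N$;

ii) $\ell\big((M+F^jN)/F^jN\big)\leq j(j+1)/2$ for $0\leq j<n$;

iii) the type $\xi$ of $M$ relative to $N$ satisfies $\xi\preceq\rho$.
\end{theo}

\subsection{Remark.} Thus $C_N$ is the intersection of $X$ with a Schubert variety
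of the affine Grassmannian. It is the disjoint union of the varieties $X_\xi(N)$, for
dominant $\xi\in\Lambda$ with $\xi\preceq\rho$. Their dimensions are given by
proposition~\ref{strata}.

\subsection{Proof of the theorem.}\label{proof}

Let $M\in C_N^\circ$. The module $(M+F^jN)/F^jN$ is a quotient of $\E/(F,V)^j$,
which has length $j(j+1)/2$. The conditions in ii) are closed, so i) implies ii).

Apply (\ref{length}) with $j=r-1$, so that $\rho_1-j=\rho_r$. Then ii) gives
$$\sum_{l=1}^r(\xi_l-\rho_r)\leq\frac{r(r-1)}2=\sum_{l=1}^r(\rho_l-\rho_r).$$
So ii) implies iii). It remains to show that iii) implies i).

For $\xi$ without gaps, put
$$S(\xi)=\{\delta\in\R^n\ ;\ \xi+\delta\in\Lambda\ \mbox{ and }\
Z_\xi\subset C_{N(\xi+\delta)}\}.$$
We have $0\in S(\rho)$. By proposition~\ref{nogap}, $Z_\xi$ is stable under $J_\xi$,
so $S(\xi)$ is stable under $W_0$. With proposition~\ref{strata} b), this gives, for
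$\xi$ and $\xi'$ without gaps:
\begin{equation}\label{step}
R(\xi)\subset R(\xi')\quad\Longrightarrow\quad S(\xi')+W_0(\xi'-\xi)\subset S(\xi).
\end{equation}

Let $\Delta_i=W_0\omega_0\cup\cdots\cup W_0\omega_i$. This is the set of vectors with
entries in $\{0,\pm1\}$, at most $i$ of which are non-zero. We use the theorem of
Gale and Ryser (\cite{Ga}) in the following form:
\begin{equation}\label{GR}
\delta\in\Z^n,\ \ \delta\preceq\omega_{i_1}+\cdots+\omega_{i_s}
\quad\Longrightarrow\quad\delta\in\Delta_{i_1}+\cdots+\Delta_{i_s}.
\end{equation}

Let $A$ be a set of integers $i$ with $1\leq i<g/2$. Then $\rho_A=\rho-\sum_{i\in
A}\omega_i$ belongs to $\Lambda$ and has no gaps. For dominant $\xi\in\Lambda$, put
$A(\xi)=\{l\leq n\ ;\ \xi_l=\xi_{l+1}\}$, with $\xi_{n+1}=0$. Then $A(\rho_A)=A$. The
sums $\xi_i+\xi_j$ are integers, so $R(\xi)$ is the set of pairs with
$\xi_i+\xi_j>0$. It therefore depends only on $A(\xi)$, and it decreases when
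$A(\xi)$ increases.

\begin{lemme}\label{sum}
We have $\sum_{i\in A}\Delta_i\subset S(\rho_A)$.
\end{lemme}

\emph{Proof.} For empty $A$ this says that $0\in S(\rho)$.

Let $A=\{i\}$ with $i\leq n-1$, and let $0\leq j\leq i$. By (\ref{step}),
$\omega_j\in S(\rho-\omega_j)$. This says that
$$X_{\rho-\omega_j}(N(v))\subset C_{N(v+\omega_j)}$$
for $v=\rho-\omega_j$. By translation it holds for all $v\in\Lambda$.
Proposition~\ref{divisors} then gives $X_{\rho-\omega_i}(N(v))\subset
C_{N(v+\omega_j)}$. Taking $v=\rho-\omega_i$, we get $\omega_j\in S(\rho-\omega_i)$.
Hence $\Delta_i\subset S(\rho-\omega_i)$.

Let $A=\{n\}$, so that $g$ is odd. The midpoint $\xi'=\rho-\frac12\omega_n$ has no
gaps, and $R(\rho-\omega_n)\subset R(\xi')\subset R(\rho)$. Applying (\ref{step})
twice, we see that $S(\rho-\omega_n)$ contains
$\{\pm\frac12\}^n+\{\pm\frac12\}^n=\Delta_n$.

In general, let $i$ be the largest element of $A$. By these cases and (\ref{step}),
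$S(\rho_A)$ contains $\Delta_i+\sum_{j\in A,\,j<i}W_0\omega_j$. So it is enough to
check that $\Delta_i+\Delta_j=\Delta_i+W_0\omega_j$ for $j<i$.

Let $x\in\Delta_i$ and $y\in\Delta_j$, and suppose $y$ has fewer than $j$ non-zero
entries. If $x$ has a non-zero entry at a place where $y$ vanishes, move it from $x$
to $y$. Otherwise $x$ has fewer than $i$ non-zero entries and there is a place where
both vanish; put $-1$ there in $x$ and $1$ in $y$. Each operation preserves $x+y$ and
enlarges the support of $y$. Repeating them proves the lemma.

\medskip

Let us finish the proof of the theorem. Let $\xi\in\Lambda$ be dominant with
$\xi\preceq\rho$. As $J$ is transitive on $\N$, we must show that $X_\xi\subset
C_{N(\xi)}$. The group $J_\xi$ preserves $C_{N(\xi)}$ and is transitive on the
components of $X_\xi$. So it is enough to show that $Z_\xi\subset C_{N(\xi)}$.

Put $A=A(\xi)$. Then $R(\xi)=R(\rho_A)$, so $Z_\xi=Z_{\rho_A}$ by
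proposition~\ref{strata}. By the definition of $A$, the vector $\delta=\xi-\rho_A$ is
integral and dominant. Since $\xi\preceq\rho$, its partial sums are bounded by those
of $\rho-\rho_A=\sum_{i\in A}\omega_i$. By (\ref{GR}) and lemma~\ref{sum}, $\delta\in
S(\rho_A)$. This is the required inclusion, and the theorem is proved.

\subsection{Flag type quotients.}

\begin{cor}\label{flags}
A lattice $M\in X$ lies on $C_N$ if and only if there is a chain of lattices
$M=N_0\subset N_1\subset\cdots\subset N_{g-1}=N$ with $FN_i+VN_i\subset N_{i-1}$ and
$\ell(N_i/N_{i-1})=i$. In particular, the whole space of polarized flag type
quotients of Li and Oort, with its garbage components, has image $C_N$.
\end{cor}

\emph{Proof.} Given such a chain, $M+F^jN$ is contained in $N_{g-1-j}$, and
$\ell(N_{g-1-j}/F^jN)=j(j+1)/2$. So $M\in C_N$. Conversely, the chains form a
projective variety. Its image in $X$ contains the dense subset $X_\rho(N)$ of $C_N$,
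as one sees by taking $N_i=M+F^{g-1-i}N$.

\subsection{Intersections of two components.}

Let $N,N'\in\N$. By the Cartan decomposition, an element of $J$ carries the pair
$(N,N')$ to a pair $(N(v),N(v-\delta))$ with $\delta\in\Z^n$ dominant. We call
$\delta$ their relative position.

\begin{theo}\label{incidence}
The components $C_N$ and $C_{N'}$ meet if and only if $\delta\preceq2\rho$, that is,
$$\delta_1+\cdots+\delta_r\leq r(g-r)\qquad\mbox{for }1\leq r\leq n.$$
In that case they have a superspecial point in common.
\end{theo}

\emph{Proof.} Let $M\in C_N\cap C_{N'}$. By theorem~\ref{equations}, the module
$(M+F^{r-1}N)/F^{r-1}N$ has length at most $r(r-1)/2$. So has $(F^{g-r}N'+M)/M$,
which is dual to $(M+F^{r-1}N')/F^{r-1}N'$. With (\ref{translate}) we get
$$r(r-1)\ \geq\ \ell\big((F^{g-r}N'+F^{r-1}N)/F^{r-1}N\big)\ \geq\
\sum_{l=1}^r\big(\delta_l-(g-2r+1)\big).$$
This is the stated inequality.

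Conversely, suppose $\delta\preceq2\rho$. The vector $2\rho$ is $2\sum_{1\leq
i<g/2}\omega_i$, plus $\omega_n$ if $g$ is even. By (\ref{GR}) and the equality
$\Delta_n=\{\pm\frac12\}^n+\{\pm\frac12\}^n$, we can write $\delta=\xi-\xi'$ with
$\xi,\xi'\in\Lambda$ and $\xi,\xi'\preceq\rho$. After a translation, $N=N(\xi)$ and
$N'=N(\xi')$. By theorem~\ref{equations}, the superspecial lattice $M_0$ lies on both
components.

\subsection{Intersections of many components.}

\begin{theo}\label{universal}
Let $Y$ be a projective variety over $\Fq$. For every sufficiently large even $g$,
there are finitely many irreducible components of $X$ whose intersection is
isomorphic to the perfection of $Y_k$.
\end{theo}

\emph{Proof.} Let $g=2n$, $v\in\Lambda$ and $N=N(v)$. The space
$H=F^{n-1}N/F^nN$ is symplectic of dimension $2n$, and $\tau$ gives it an
$\Fq$-structure. The lattices $M\in X$ contained in $F^{n-1}N$ form the Grassmannian
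$\mathcal{G}$ of Lagrangian subspaces $\overline{M}=M/F^nN$ of $H$.

\begin{lemme}\label{schubert}
The variety $\mathcal{G}$ is a finite intersection of components of $X$. For every
non-zero rational isotropic subspace $U\subset H$, there is an $N'\in\N$ such that
$$\mathcal{G}\cap C_{N'}=\{\overline{M}\in\mathcal{G}\ ;\ \overline{M}\cap U\neq0\}.$$
\end{lemme}

\emph{Proof.} Write $H=\bigoplus H_i$, where the line $H_i$ comes from $D_i$. Put
$U_r=H_{-1}\oplus\cdots\oplus H_{-r}$. The group $J_v$ acts on $H$ through the full
group of rational points of $\Sp(H)$, so we may assume $U=U_r$.

Let $\delta\in\Z^n$ be dominant. The Borel subgroup of $\Sp(H)$ that fixes all the
$U_r$ lies in the image of $P_v\cap P_{v+\delta}$. So the type of $M\in\mathcal{G}$
relative to $N(v+\delta)$ is constant on its orbits. Each orbit contains a sum of
lines $H_i$. Encode this sum by $\eta\in\{\pm\frac12\}^n$, with $\eta_l=\frac12$ if it
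contains $H_l$ and $\eta_l=-\frac12$ if it contains $H_{-l}$. The type is then the
dominant element of $W_0(\delta+\eta)$. Moreover $\overline{M}\cap U_r\neq0$ if and
only if $\eta_l=-\frac12$ for some $l\leq r$.

Put $\kappa=\rho-\frac12\omega_n=(n-1,\ldots,1,0)$. By the triangle inequality,
$\kappa+\eta\preceq\rho$ for all $\eta$. So $\mathcal{G}\subset C_{N(v+\kappa)}$, and
by symmetry $\mathcal{G}\subset C_{N(v+w\kappa)}$ for all $w\in W_0$. By
(\ref{translate}), the intersection of the lattices $N(v+w\kappa)$ is $F^{n-1}N$. So
the intersection of these components is $\mathcal{G}$.

Now take $\delta=\kappa+\varepsilon_r$, where $(\varepsilon_l)$ is the standard basis
of $\Z^n$. If $\eta_l=\frac12$ for all $l\leq r$, then
$\|\delta+\eta\|_r>\|\rho\|_r$. If $\eta_l=-\frac12$ for some $l\leq r$, write
$$\delta+\eta=(\kappa+\varepsilon_r-\varepsilon_l)+(\eta+\varepsilon_l).$$
The first term lies in the convex hull of $W_0\kappa$ and the second lies in
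$\{\pm\frac12\}^n$, so $\delta+\eta\preceq\rho$. By theorem~\ref{equations},
$N'=N(v+\delta)$ has the required property. This proves the lemma.

\medskip

After a Veronese embedding, $Y$ is defined by quadrics in $\PP^{m-1}$, and $m$ may be
taken as large as we like. Embed it diagonally in $\PP^{m-1}\times\PP^{m-1}$. It is
then defined by bilinear equations: the $x_ay_b-x_by_a$, and a bilinear lift of each
quadric. We may also enlarge the second factor, adding equations $x_ay_b=0$ for the
new coordinates $y_b$. So for every large $n$ we can realize $Y$ as the zero set of
rational bilinear forms on $\PP(U')\times\PP(U'')$, with $\dim U'+\dim U''=n\geq4$.

Put $U=U'\oplus U''$, and identify $H$ rationally with $U\oplus U^*$. Impose on
$\overline{M}\in\mathcal{G}$ that it meet $U'$, $U''$, and every rational subspace of
dimension $3$ of $U^*$. The last conditions together say that $\dim(\overline{M}\cap
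U^*)\geq n-2$, because a subspace of codimension at least $3$ misses some coordinate
subspace of dimension $3$. So the Lagrangians that satisfy these conditions are the
$$\overline{M}(x,y)=(kx+ky)\oplus\{\varphi\in U^*\ ;\ \varphi(x)=\varphi(y)=0\},$$
for $(x,y)\in\PP(U')\times\PP(U'')$. They form a closed subvariety isomorphic to this
product.

Let $b$ be a rational bilinear form on $U'\times U''$. Extend it to the symmetric
bilinear form $\beta$ on $U$ that vanishes on $U'\times U'$ and on $U''\times U''$.
The graph of $\beta:U\to U^*$ is a rational Lagrangian. It meets $\overline{M}(x,y)$
if and only if $\beta$ is degenerate on $kx+ky$, that is, if and only if $b(x,y)=0$.

Thus $Y_k$ is cut out in $\mathcal{G}$ by finitely many conditions of the kind
occurring in lemma~\ref{schubert}. This proves the theorem.

\subsection{Remarks.}

1) A connected projective variety over $k$ is defined over a finite field, which we
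may take to contain $\Fq$. Regarding it as a scheme over $\Fq$, we see that it is a
connected component of an intersection as in theorem~\ref{universal}. The reduction
to linear algebra by a Veronese embedding is the one Reineke uses for quiver
Grassmannians (\cite{Re}).

2) Up to perfection, the supersingular locus with a sufficiently fine level structure
prime to $p$ is a finite disjoint union of quotients $\Gamma\backslash X$ (\cite{RZ}).
The groups $\Gamma\subset J$ are discrete, and they shrink to the identity as the
level increases. So any finite union of components of $X$ embeds in the supersingular
locus of a suitable level. Theorem~\ref{universal} therefore holds for the components
of the supersingular locus itself. At any such level, the images of $C_N$ and
$C_{N'}$ in $\Gamma\backslash X$ meet if and only if $(N,\gamma N')$ satisfies the
condition of theorem~\ref{incidence} for some $\gamma\in\Gamma$.

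\begin{thebibliography}{99}

\bibitem{BS} B.~Bhatt and P.~Scholze. Projectivity of the Witt vector affine
Grassmannian. {\em Invent. Math.}, 209, 2017.

\bibitem{CKV} M.~Chen, M.~Kisin and E.~Viehmann. Connected components of affine
Deligne--Lusztig varieties in mixed characteristic. {\em Compos. Math.}, 151, 2015.

\bibitem{CV} M.~Chen and E.~Viehmann. Affine Deligne--Lusztig varieties and the
action of $J$. {\em J. Algebraic Geom.}, 27, 2018.

\bibitem{FHI} M.~Fox, B.~Howard and N.~Imai. Rapoport--Zink spaces of type
$\mathrm{GU}(2,n-2)$. Preprint, 2023.

\bibitem{Ga} D.~Gale. A theorem on flows in networks. {\em Pacific J. Math.}, 7, 1957.

\bibitem{GH} G.~van der Geer and S.~Harashita. The cycle class of the supersingular
locus of principally polarized abelian varieties. arXiv:2307.14393.

\bibitem{GHN} U.~G\"ortz, X.~He and S.~Nie. Fully Hodge--Newton decomposable Shimura
varieties. {\em Peking Math. J.}, 2, 2019.

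\bibitem{Har} S.~Harashita. The $a$-number stratification on the moduli space of
supersingular abelian varieties. {\em J. Pure Appl. Algebra}, 193, 2004.

\bibitem{Hart} R.~Hartshorne. Complete intersections and connectedness. {\em Amer. J.
Math.}, 84, 1962.

\bibitem{He} X.~He. Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig
varieties. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 49, 2016.

\bibitem{KO} T.~Katsura and F.~Oort. Families of supersingular abelian surfaces.
{\em Compositio Math.}, 62, 1987.

\bibitem{LO} K.-Z.~Li and F.~Oort. {\em Moduli of supersingular abelian varieties}.
Lecture Notes in Mathematics 1680. Springer, 1998.

\bibitem{MB} L.~Moret-Bailly. Familles de courbes et de vari\'et\'es ab\'eliennes sur
$\PP^1$. {\em Ast\'erisque}, 86, 1981.

\bibitem{N} S.~Nie. Irreducible components of affine Deligne--Lusztig varieties.
{\em Camb. J. Math.}, 10, 2022.

\bibitem{R} M.~Rapoport. A guide to the reduction modulo $p$ of Shimura varieties.
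{\em Ast\'erisque}, 298, 2005.

\bibitem{RZ} M.~Rapoport and Th.~Zink. {\em Period spaces for $p$-divisible groups}.
Annals of Mathematics Studies 141. Princeton University Press, 1996.

\bibitem{Re} M.~Reineke. Every projective variety is a quiver Grassmannian.
{\em Algebr. Represent. Theory}, 16, 2013.

\bibitem{S} R.~Shimada. On $\mathbb{J}$-strata with parahoric stabilizers in affine
Deligne--Lusztig varieties. arXiv:2606.03062.

\bibitem{ST} R.~Shimada and T.~Takamatsu. On the supersingular locus of the Siegel
modular variety of genus 3 or 4. arXiv:2403.19505.

\bibitem{T} J.~Tits. Reductive groups over local fields. {\em Proc. Sympos. Pure
Math.}, 33, Part 1. Amer. Math. Soc., 1979.

\bibitem{V} E.~Viehmann. The global structure of moduli spaces of polarized
$p$-divisible groups. {\em Doc. Math.}, 13, 2008.

\bibitem{W} J.-P.~Wintenberger. Existence de $F$-cristaux avec structures
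suppl\'ementaires. {\em Adv. Math.}, 190, 2005.

\bibitem{XZ} L.~Xiao and X.~Zhu. Cycles on Shimura varieties via geometric Satake.
arXiv:1707.05700.

\bibitem{ZZ} R.~Zhou and Y.~Zhu. Twisted orbital integrals and irreducible components
of affine Deligne--Lusztig varieties. {\em Camb. J. Math.}, 8, 2020.

\bibitem{Z} X.~Zhu. Affine Grassmannians and the geometric Satake in mixed
characteristic. {\em Ann. of Math.}, 185, 2017.

\end{thebibliography}

\end{document}
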